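\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcounter{parage}[section]
\newcommand{\parage}{\medskip\stepcounter{parage}\noindent{\bf\thesection.\arabic{parage}}\ \ }
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\g}{\mathfrak g}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}

\title{On the Star Products That Preserve Algebro-Resurgence}
\author{Claude}
\date{Autonomous unpublished manuscript}

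\begin{document}
\maketitle

\begin{abstract}
Li, Sauzin and Sun proved that algebro-resurgent series are stable under the Moyal product. We characterize the natural star products with this property, for any Poisson structure and with parameters allowed: the phase must be algebraic and the amplitude algebro-resurgent. Kontsevich's product has the property for a class of polynomial Poisson structures of unbounded degree; in degree at most one, it has it exactly in the nilpotent case. The dual of a Lie algebra carries some natural star product with the property exactly when the Lie algebra is algebraic. We also give a polynomial Poisson structure for which the Kontsevich product of two rational functions has a natural boundary in the Borel plane.
\end{abstract}

\section{Introduction}

\parage
A star product near the origin of $\C^d$ is an associative product on $\C[[t,x_1,\dots,x_d]]$, with unit~$1$, of the form
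\begin{equation}
f\star g=fg+\sum_{k\ge1}t^kB_k(f,g),
\end{equation}
where the $B_k$ are bidifferential operators in $x$ with coefficients in $\C\{x\}$. It quantizes the Poisson structure $\pi^{ij}=\{x_i,x_j\}$ defined by $f\star g-g\star f=t\{f,g\}+O(t^2)$. It is called \emph{natural} if $B_k$ has order at most $k$ in each argument, as is the case for the products of Moyal, Fedosov and Kontsevich \cite{GR}. A natural star product acts on exponentials by
\begin{equation}\label{eq:Sa}
e^{p\cdot x/t}\star e^{p'\cdot x/t}=a(t,x,p,p')\,e^{S(x,p,p')/t},
\end{equation}
where the \emph{phase} $S$ and the \emph{amplitude} $a$ are formal power series (Lemma~\ref{lem:wkb}). Our main result is

\begin{theorem}\label{thm:main}
Let $\star$ be a natural star product with phase $S$ and amplitude $a$.
\begin{enumerate}[(i)]
\item If $S$ is algebraic and $a$ is algebro-resurgent, then $\star$ preserves algebro-resurgence, with or without parameters.
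\item If $\star$ preserves algebro-resurgence, then $S$ is algebraic.
\item If $\star$ preserves algebro-resurgence with parameters, then moreover $a$ is algebro-resurgent.
\end{enumerate}
\end{theorem}

A series $f=\sum f_n(z)t^n$ is \emph{algebro-resurgent} when its Borel transform
\[
\hat f(\xi,z)=\beta f=\sum f_n(z)\,\xi^n/n!
\]
converges near the origin and can be continued analytically along every path that starts near the origin and avoids a fixed proper algebraic subvariety. We say that $\star$ \emph{preserves algebro-resurgence} if $f\star g$ is algebro-resurgent whenever $f(t,x)$ and $g(t,x)$ are. We add ``with parameters'' if $f$ and $g$ may also depend on any number of further variables, on which the $B_k$ do not act. An \emph{algebraic} series is a convergent series that is algebraic over the field of rational functions. No convergence is assumed in (ii) or (iii); it is part of the conclusion.

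\parage
Algebro-resurgence is a many-variable version of \'Ecalle's notion of resurgence \cite{Eca}. It is due to Garay, de Goursac and van Straten \cite{GGS}, who stated that the standard-ordered product on $\C^{2N}$ preserves it. Li, Sauzin and Sun \cite{LSS} corrected the integral formula on which that statement rested, and proved it together with its analogue for the Moyal product. Their theorem is the case
\[
S=(p+p')\cdot x+\tfrac12\sum\pi^{ij}p_ip'_j,\qquad a=1,\qquad \pi\ \text{constant},
\]
of Theorem~\ref{thm:main}(i). The motivation given in \cite{LSS} is to understand, from the point of view of resurgence, Kontsevich's product $\star_K$ \cite{K} for a general Poisson structure. We know of no earlier result on this question when $\pi$ is not constant.

\parage
We call a polynomial Poisson structure \emph{nilpotent} if, in some linear coordinates, one can give each $x_i$ a weight $\delta_i\in(0,1)$ so that
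\begin{equation}\label{eq:nil}
\text{every monomial of $\pi^{ij}$ has weight at most $\delta_i+\delta_j-1$.}
\end{equation}
Constant structures are nilpotent, with $\delta_i=1/2$. So is $\pa_{x_1}\wedge\sum_{j\ge2}Q_j(x_2,\dots,x_{j-1})\pa_{x_j}$ for arbitrary polynomials $Q_j$: take $1-\delta_1\ll\delta_2\ll\dots\ll\delta_d$.

\begin{theorem}\label{thm:K}
Kontsevich's product preserves algebro-resurgence for every nilpotent polynomial Poisson structure. If $\pi$ has degree at most one, then $\star_K$ preserves algebro-resurgence if and only if the Lie algebra defined by the linear part of $\pi$ is nilpotent.
\end{theorem}

Thus $\star_K$ fails for $\mathfrak{sl}_2$. In that case another quantization does better, but this is not always possible.

\begin{theorem}\label{thm:Lie}
Let $\g$ be a finite-dimensional complex Lie algebra. The linear Poisson structure on $\g^*$ has a natural quantization that preserves algebro-resurgence if and only if $\g$ is isomorphic to the Lie algebra of a linear algebraic group.
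\end{theorem}

One might still hope that the Kontsevich product of algebro-resurgent series is always resurgent in a wider sense, with infinitely many singular points allowed \cite{Eca,CNP}. This is false for each of those notions, since all of them exclude natural boundaries.

\begin{theorem}\label{thm:bdry}
There exist a polynomial Poisson structure on $\C^9$, a rational function $f$ regular at~$0$ and a polynomial $g$ of degree one with the following property. For every $x$ near $0$, the Borel transform of $(f\star_Kg)(x)\in\C[[t]]$ is holomorphic in a bounded star-shaped domain and cannot be continued across any point of its boundary.
\end{theorem}

Theorems~\ref{thm:K} and~\ref{thm:bdry} do not use the values of Kontsevich's coefficients. They hold for every star product given by a universal sum over the same graphs.

\parage
The direct part of Theorem~\ref{thm:main} rests on the deformation of one-dimensional contours, as in \cite{LSS}. For the converse, we multiply two Euler series with movable poles. On the second sheet, the Borel transform of the product has a logarithmic singularity whose position is given by the phase and whose coefficient is the Borel transform of the amplitude.

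We leave open whether parameters are needed in Theorem~\ref{thm:main}(iii), and whether naturality can be dropped. For nonlinear $\pi$, we obtain sufficient conditions and obstructions (Proposition~\ref{prop:obs}), but no classification in terms of $\pi$ alone.

\parage
The sections are arranged as follows.
\begin{enumerate}[--]
\item Section~\ref{sec:phase} introduces the phase, the amplitude, and the source and target maps.
\item Section~\ref{sec:germs} treats operations on algebro-resurgent germs and proves Theorem~\ref{thm:main}(i).
\item Section~\ref{sec:conv} derives the convergence of the phase from the stability hypothesis.
\item Section~\ref{sec:sheet} studies the second sheet and concludes the proof of Theorem~\ref{thm:main}.
\item Section~\ref{sec:lin} proves Theorems~\ref{thm:K} and~\ref{thm:Lie}.
\item Section~\ref{sec:bdry} constructs the example of Theorem~\ref{thm:bdry}.
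\end{enumerate}

\section{Phase and amplitude of a natural star product}\label{sec:phase}

The material of this section is essentially known. We include proofs because we need it for complex germs, and in a slightly more general form.

\parage
Let $\mu\colon\C^d\to\C^n$ be a polynomial map with $\mu(0)=0$. For $P,P'\in\C^n$ put
\[
\phi=P\cdot\mu(x),\qquad\phi'=P'\cdot\mu(x).
\]
We write $P=t\eta$, $P'=t\eta'$ and compute in $\C[[t,x,\eta,\eta']]$, which contains $\cN=\C[[t,x,P,P']]$ as a closed subring. The next lemma is a form of a theorem of Karabegov \cite{Ka20}.

\begin{lemma}\label{lem:wkb}
If $\star$ is natural, there are unique $\psi\in\C[[x,P,P']]$ and $b\in\cN$ such that
\[
e^{\phi/t}\star e^{\phi'/t}=b\,e^{\sigma/t},\qquad\sigma=\phi+\phi'+\psi,
\]
and such that $\psi=0$ and $b=1$ whenever $P=0$ or $P'=0$.
\end{lemma}

\begin{proof}
Let $E=e^{\phi/t}$, $U=E\star e^{\phi'/t}$ and $W=t\log U$. It is enough to show that $W\in\cN$. We then write $W=\sigma+t\log b$, and the last condition holds because $1$ is the unit.

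By naturality, $N\mapsto E^{-1}(N\star E)$ is a $\C[[t,P,P']]$-linear endomorphism of $\cN$ that is the identity modulo $(t,P)$. It is therefore bijective, so there are $N_i\in\cN$ with $N_i\star E=\mu_iE$. Associativity gives $\pa_{\eta_i}U=N_i\star U$. By naturality again, $N_i\star{}$ is an operator $\sum_\alpha n_{i\alpha}(t\pa_x)^\alpha$ with $n_{i\alpha}\in\cN$. Hence
\[
\pa_{\eta_i}W=t\sum_\alpha n_{i\alpha}\,(t\pa_x+\pa_xW)^\alpha1.
\]
Let $W_m$ be the part of $W$ of degree $m$ in $\eta$, so that $W_0=\phi'\in\cN$. If $W_0,\dots,W_m\in\cN$, the part of degree $m$ of the right-hand side lies in $t\cN$. Euler's identity then gives $W_{m+1}\in\cN$.
\end{proof}

For $\mu(x)=x$ we obtain \eqref{eq:Sa}, and we write $S=(p+p')\cdot x+\Psi$. In general, naturality lets us expand
\begin{equation}\label{eq:Sigma}
b\,e^{\psi/t}=\sum_{k\ge0}\ \sum_{0\le i,j\le k}t^{k-i-j}\,\Sigma_{kij}(x,P,P'),
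\end{equation}
where $\Sigma_{kij}$ is a bihomogeneous polynomial of bidegree $(i,j)$ in $(P,P')$. By the chain rule, for functions $F,G$ of one variable,
\begin{equation}\label{eq:chain}
F(\phi)\star G(\phi')=\sum_{k,i,j}t^k\,\Sigma_{kij}\,F^{(i)}(\phi)\,G^{(j)}(\phi').
\end{equation}

\parage
The phase is the generating function of a formal symplectic groupoid \cite{CDF,Ka05}. We need only its source and target maps,
\[
s_i(x,p)=(\pa_{p_i}S)(x,0,p),\qquad r_i(x,p)=(\pa_{p'_i}S)(x,p,0),
\]
which satisfy $s(x,0)=r(x,0)=x$. Put $\{F,G\}_0=\pa_pF\cdot\pa_xG-\pa_xF\cdot\pa_pG$.

\begin{lemma}\label{lem:sr}
We have $\{s_i,s_j\}_0=\pi^{ij}(s)$, $\ \{r_i,r_j\}_0=-\pi^{ij}(r)$ and $\{s_i,r_j\}_0=0$.
\end{lemma}

\begin{proof}
The operators $L_f=f\star{}$ and $R_f={}\star f$ have the form $\sum n_\alpha(t,x)(t\pa_x)^\alpha$. Call $\sum n_\alpha(0,x)p^\alpha$ the principal symbol of such an operator. The principal symbol of $[A,B]/t$ is the bracket $\{\,,\}_0$ of those of $A$ and $B$. By \eqref{eq:Sa}, the principal symbols of $L_f$ and $R_f$ are $f\circ s$ and $f\circ r$ when $f=e^{\eta\cdot x}$, hence for every $f(x)$. Now use $[L_f,L_g]=L_{f\star g-g\star f}$, $[R_f,R_g]=-R_{f\star g-g\star f}$ and $[L_f,R_g]=0$.
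\end{proof}

\parage
In Kontsevich's product \cite{K}, $B_k(f,g)$ is a linear combination, with universal coefficients, of expressions indexed by graphs. Each of $k$ vertices carries a copy of $\pi$ and emits two arrows, one for each index of $\pi$. An arrow differentiates its target, which is another copy of $\pi$, or $f$, or $g$. The two arrows of a vertex have different targets, so $\star_K$ is natural. It also commutes with affine changes of coordinates.

The target map of $\star_K$ is given by a formula of Karasev \cite{Kar}. This identification is due to Cabrera and Dherin \cite{CD}; see also \cite{Cab}.

\begin{lemma}\label{lem:kar}
For $\star_K$, we have $r(x,p)=\gamma(1)$, where $\gamma(u)$ is the unique power series in $p$ with
\begin{equation}\label{eq:kar}
\dot\gamma_j=\sum_ip_i\,\pi^{ij}(\gamma),\qquad\int_0^1\gamma(u)\,du=x.
\end{equation}
\end{lemma}

\begin{proof}
In a graph contributing to $r_j-x_j$, every vertex sends an arrow to the first argument $e^{p\cdot x/t}$, and one vertex sends its other arrow to the second argument $x_j$. If we multiply by $p_j$ and sum over $j$, that vertex gives $0$ by antisymmetry. Hence $p\cdot r=p\cdot x$. Differentiating this identity gives
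\[
\sum_jp_j\,\pa_xr_j=p,\qquad\sum_jp_j\,\pa_pr_j=x-r.
\]
Fix $p^0$ and consider the flow $\dot F=\{F,p^0\cdot r\}_0$, as a power series in $p^0$. By the first identity, the trajectory starting at $(x^0,0)$ has the form $(x(u),up^0)$. By the second, $\gamma(u)=r(x(u),up^0)$ satisfies $\frac{d}{du}(ux(u))=\gamma(u)$. So $\int_0^1\gamma=x(1)$ and $\gamma(1)=r(x(1),p^0)$. The differential equation for $\gamma$ follows from Lemma~\ref{lem:sr}. Finally, $x^0\mapsto x(1)$ is the identity when $p^0=0$, so it is invertible. This gives existence and uniqueness for every $x$.
\end{proof}

\section{Algebro-resurgent germs}\label{sec:germs}

\begin{definition}
Let $V\subset\C^n$ be an algebraic hypersurface and let $F$ be holomorphic on a connected open set $U$. We say that $F$ \emph{continues off $V$} if it can be continued analytically along every path in $\C^n\setminus V$ that starts in $U$. We write $F\in\cA(U)$ if such a $V$ exists, and $\cA$ for the corresponding germs at the origin, in any number of variables.
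\end{definition}

Since $U\setminus V$ is connected, one starting point suffices. A series $f$ is algebro-resurgent exactly when $\hat f\in\cA$. The germs in $\cA$ form an algebra that is stable under differentiation and contains the algebraic germs. We use freely the stability of algebraic germs under differentiation, composition and the implicit function theorem.

\parage
All other operations will be reduced to the following one. The argument is that of the ``Hadamard part'' of \cite{LSS}.

\begin{lemma}\label{lem:circle}
Let $\Omega\subset\C$ be an annulus around a circle $C$, both centred at $0$. If $F\in\cA(U\times\Omega)$, then $G(z)=\oint_CF(z,w)\,dw$ belongs to $\cA(U)$.
\end{lemma}

\begin{proof}
Let $F$ continue off $V=\{Q=0\}$, with $Q(z,w)$ squarefree. Let $D(z)\not\equiv0$ be the product of the leading coefficient and the discriminant of $Q$ with respect to $w$; take $D=Q$ if $Q$ does not involve $w$. Let $\gamma$ be a smooth path in $\{D\neq0\}$ that starts in $U$. The roots of $Q(\gamma(\tau),\cdot)$ are distinct and move smoothly, so they are carried by a smooth isotopy $h_\tau$ of $\C$ with $h_0=\mathrm{id}$.

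Change the radius of $C$ slightly so that it avoids the roots at $\tau=0$. Then the cylinder $(\tau,w)\mapsto(\gamma(\tau),h_\tau(w))$, $w\in C$, avoids $V$. Continue $F$ along it in the $\tau$ direction. By the monodromy theorem we get a continuous family of germs on the cylinder. Integration over $h_\tau(C)$ defines a holomorphic germ $G_\tau$ at $\gamma(\tau)$. By Cauchy's theorem, $G_\tau$ and $G_{\tau'}$ agree when $\tau'$ is close to $\tau$. Thus $G$ continues along $\gamma$.
\end{proof}

\begin{lemma}\label{lem:ops}
The class $\cA$ is stable under the following operations:
\begin{enumerate}[(a)]
\item composition $F\mapsto F\circ\varphi$ with an algebraic germ $\varphi\colon(\C^m,0)\to(\C^n,0)$;
\item the diagonal $\sum F_{ij}(z)u^iv^j\mapsto\sum F_{ii}(z)\zeta^i$;
\item the convolution $\sum F_{ij}(z)u^iv^j\mapsto\sum F_{ij}(z)\frac{i!\,j!}{(i+j)!}\,\xi^{i+j}$.
\end{enumerate}
\end{lemma}

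\begin{proof}
(a) Let $F$ continue off $\{Q=0\}$. The germ $\varphi$ continues off a hypersurface, with finitely many branches $\varphi^{(j)}$. The product $\prod_jQ(\varphi^{(j)}(z)+w)$ is a nonzero rational function of $(z,w)\in\C^m\times\C^n$. Hence $F(\varphi(z)+w)\in\cA$. We now set the $w_i$ equal to $0$ one at a time, using Cauchy's formula and Lemma~\ref{lem:circle}. (Restriction theorems of this kind go back to Khovanskii \cite{Kh}.)

(b) The diagonal is $\oint F(z,w,\zeta/w)\frac{dw}{2\pi iw}$. The integrand continues off the zeros of $w$ and of the nonzero Laurent polynomial $Q(z,w,\zeta/w)$, so Lemma~\ref{lem:circle} applies.

(c) For $G\in\cA$ and small $\zeta$ we have
\[
\int_0^\zeta G(z,w)\,dw=\oint G(z,w)\log\frac{w}{w-\zeta}\,\frac{dw}{2\pi i},
\]
and this belongs to $\cA$ by Lemma~\ref{lem:circle}. The convolution equals $\pa_\xi\int_0^\xi F(z,\xi-w,w)\,dw$, so we conclude by (a).
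\end{proof}

By (a) and (c), algebro-resurgent series are stable under the ordinary product and under algebraic substitutions in the variables other than $t$. They are also stable under the \emph{contraction}
\[
f=\sum f_{ij}(t,z)u^iv^j\ \longmapsto\ e^{t\pa_u\pa_v}f\big|_{u=v=0}=\sum i!\,t^if_{ii}(t,z).
\]
Indeed, its Borel counterpart is the diagonal in $(u,v)$ followed by the convolution in $(\xi,\zeta)$.

\parage
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Since $\Psi$ vanishes for $p=0$, we have $\Psi=p\cdot\chi$ with
\[
\chi_j=\frac{\Psi(x,p_1,\dots,p_j,0,\dots,0,p')-\Psi(x,p_1,\dots,p_{j-1},0,\dots,0,p')}{p_j}.
\]
The germ $\chi$ is algebraic and vanishes for $p'=0$. We claim that
\begin{equation}\label{eq:formula}
f\star g=e^{t(\pa_p\cdot\pa_z+\pa_{p'}\cdot\pa_{z'})}\Big[a(t,x,p,p')\,f\big(t,x+z+\chi(x,p,p')\big)\,g(t,x+z')\Big]_{p=p'=z=z'=0}.
\end{equation}
Both sides are $\C[[t]]$-bilinear and are bidifferential at each order in $t$. So it suffices to take $f=e^{\eta\cdot x}$ and $g=e^{\eta'\cdot x}$. The contraction then substitutes $t\eta$ for $p$ and $t\eta'$ for $p'$. The right-hand side becomes $e^{(\eta+\eta')\cdot x}\,a\,e^{\Psi/t}$, as required.

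If $f$ and $g$ are algebro-resurgent, possibly with parameters, then so is the expression in brackets. Formula \eqref{eq:formula} applies $2d$ contractions to it.
\end{proof}

\section{Convergence of the phase}\label{sec:conv}

In this section and the next, $\star$ is natural and preserves algebro-resurgence. We apply Lemma~\ref{lem:wkb} with
\[
\mu(x)=(x,\tfrac12\,x\cdot x),\qquad P=(p,c),\qquad P'=(p',c').
\]
Thus $\sigma$ and $b$ reduce to $S$ and $a$ when $c=c'=0$.

\begin{lemma}\label{lem:conv}
The series $\psi(x,P,P')$ and $\hat b(\xi,x,P,P')$ are convergent.
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, the Borel transform of $(1-\phi)^{-1}\star(1-\phi')^{-1}$ is
\[
\sum_{k,i,j}\frac{\xi^k}{k!}\,\frac{i!\,j!\,\Sigma_{kij}}{(1-\phi)^{i+1}(1-\phi')^{j+1}}=\sum_{k,\gamma}h_{k\gamma}(P,P')\,\xi^kx^\gamma .
\]
Here $h_{k\gamma}$ is a polynomial of degree at most $2k+|\gamma|$, because $\mu(0)=0$. By hypothesis the series converges for each fixed $(P,P')$. Baire's theorem gives a constant $C$ and a polydisc on which $|h_{k\gamma}|\le C^{k+|\gamma|+1}$ for all $k,\gamma$. By the bound on the degrees and Cauchy's inequalities, the same holds on the unit polydisc with a larger $C$. So the series converges in $(\xi,x,P,P')$.

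Substituting $P/(1+\phi)$ for $P$ and $P'/(1+\phi')$ for $P'$, we see that $\sum i!\,j!\,\Sigma_{kij}\,\xi^k/k!$ converges too. By bihomogeneity, there is a constant $C$ such that, for every $\delta>0$,
\begin{equation}\label{eq:bound}
|\Sigma_{kij}|\le C^{k+1}\delta^{i+j}\frac{k!}{i!\,j!}\qquad\text{for all }k,i,j,
\end{equation}
on some polydisc around the origin.

Let $\Sigma_{[m]}=\sum_{i,j}\Sigma_{m+i+j,i,j}$ be the coefficient of $t^m$ in \eqref{eq:Sigma}, for $m\in\mathbb Z$. We have $(m+i+j)!\le3^{m+i+j}\,m!\,i!\,j!$ for $m\ge0$, and $(i+j-1)!\le2^{i+j}\,i!\,j!$. Taking $\delta$ small in \eqref{eq:bound}, we find that both series
\[
G=\sum_{m\ge0}\Sigma_{[m]}\frac{\xi^m}{m!}\qquad\text{and}\qquad\Sigma_{[-1]}
\]
converge. On the other hand, write $b=\sum b_mt^m$, with $b_m=0$ for $m<0$. Then $\Sigma_{[m]}=\sum_lb_{m+l}\psi^l/l!$, which gives the formal identities
\[
G(\xi)=\hat b(\xi+\psi),\qquad\Sigma_{[-1]}=\int_{-\psi}^0G(\xi)\,d\xi .
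\]
Since $G=1$ and $\psi=0$ at the origin, the second identity and the implicit function theorem show that $\psi$ converges. Hence so does $\hat b(\xi)=G(\xi-\psi)$.
\end{proof}

\section{The second sheet and the conclusion of the proof of Theorem~\ref{thm:main}}\label{sec:sheet}

The main step is

\begin{proposition}\label{prop:sheet}
For each fixed $(P,P')$ near $0$, the function $\sigma(\cdot,P,P')$ is algebraic. If $\star$ preserves algebro-resurgence with parameters, then $\sigma$ is algebraic in all its variables and $\hat b\in\cA$.
\end{proposition}

\parage
Choose $\eps>0$ so that $\hat b$ is holomorphic for $|\xi|<24\eps$ and small $(x,P,P')$. We multiply the two Euler series
\[
f=\sum_{n\ge0}\frac{n!\,t^n}{u^{n+1}},\qquad g=\sum_{n\ge0}\frac{n!\,t^n}{v^{n+1}},\qquad\text{where}\quad u=\eps-\phi,\quad v=6\eps-\phi'.
\]
Their Borel transforms $(u-\xi)^{-1}$ and $(v-\xi)^{-1}$ are rational in $(\xi,x,P,P')$. Omitting $(x,P,P')$ from the notation, we put
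\[
\psi(\lambda,\nu)=\psi(x,\lambda P,\nu P'),\qquad\Phi(\lambda,\nu)=\lambda u+\nu v-\psi(\lambda,\nu).
\]
Note that $\psi(\lambda,\nu)$ is divisible by $\lambda\nu$. Let $\nu=M(\xi,\lambda)$ be the solution of $\Phi(\lambda,\nu)=\xi$ with $M(0,0)=0$.

\begin{lemma}\label{lem:int}
For small $\xi$, the Borel transform of $t^2f\star g$ is
\[
I(\xi)=\int_0^{\xi/u}\frac{J(\xi,\lambda)}{1-\lambda}\,d\lambda,\qquad J(\xi,\lambda)=\int_0^{M(\xi,\lambda)}\frac{\hat b\big(\xi-\Phi(\lambda,\nu),x,\lambda P,\nu P'\big)}{1-\nu}\,d\nu.
\]
\end{lemma}

\begin{proof}
Define $\cL$ termwise by $\cL(t^m\lambda^i\nu^j)=i!\,j!\,u^{-i-1}v^{-j-1}t^{m+i+j+2}$. By \eqref{eq:Sigma} and \eqref{eq:chain},
\[
t^2f\star g=\cL\big(e^{\psi(\lambda,\nu)/t}\rho_0\big),\qquad\rho_0=\frac{b(t,x,\lambda P,\nu P')}{(1-\lambda)(1-\nu)}.
\]
For $|\theta|<2$, let $\Phi_\theta=\lambda u+\nu v-\theta\psi(\lambda,\nu)$, and let $M_\theta$ be the small solution of $\Phi_\theta(\lambda,M_\theta)=\xi$. For a series $\rho(t,\lambda,\nu)$ with convergent Borel transform, put
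\[
I_\theta[\rho]=\int_0^{\xi/u}d\lambda\int_0^{M_\theta}\hat\rho(\xi-\Phi_\theta,\lambda,\nu)\,d\nu.
\]
This is holomorphic in $(\theta,\xi)$ for small $\xi$. Dirichlet's integral gives $I_0[\rho]=\beta\cL\rho$. We have $\pa_\theta M_\theta=\psi(\lambda,M_\theta)\,\pa_\xi M_\theta$, and $M_\theta=0$ at $\lambda=\xi/u$. Hence $\pa_\theta I_\theta[\rho]=\pa_\xi I_\theta[\psi\rho]$. Taylor's formula in $\theta$ now gives
\[
I=I_1[\rho_0]=\sum_{l\ge0}\frac{1}{l!}\,\pa_\xi^l\,\beta\cL(\psi^l\rho_0)=\beta\cL\big(e^{\psi/t}\rho_0\big).
\]
In the last step we used that $\cL(\psi^l\rho_0)$ is divisible by $t^{2l}$.
\end{proof}

\begin{lemma}\label{lem:log}
Let $A,B,\kappa$ be holomorphic on a polydisc $D$, and let $\kappa$ vanish simply along a graph $\{\xi=\omega(z)\}$ and nowhere else. Suppose that a branch of $A\log\kappa+B$ continues off $V$. Then $A$ continues off $V$. If $A\not\equiv0$, the graph is contained in $V$.
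\end{lemma}

\begin{proof}
There is a loop in $D\setminus(V\cup\{\kappa=0\})$ that winds once around the graph. So $2\pi iA$ is the difference of two branches, each of which continues off $V$. If a point of the graph lies outside $V$, all branches are single-valued near it, and so $A\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sheet}]
For $P=P'=0$ we have $\Phi=\eps(\lambda+6\nu)$ and $M=(\xi/\eps-\lambda)/6$. By continuity and Rouch\'e's theorem, there is a polydisc $\Delta$ around the origin in the variables $(x,P,P')$ on which the following holds, for $|\lambda|\le3$:
\begin{enumerate}[--]
\item for $|\xi|\le8\eps$, the function $M$ is holomorphic, and it is the only solution with $|M|<2$;
\item for $|\xi|\le8\eps$ and $|\nu|\le2$, the numerator in $J$ is holomorphic;
\item for $|\xi|\le2\eps$, we have $|M|<1$ and $|\xi/u|<3$.
\end{enumerate}
We may also assume that $|u|<2\eps$, that $|\Phi(1,1)|<8\eps$, and that $\hat b(0,x,P,P')\ne0$ on $\Delta$. It follows that
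\begin{align*}
I(\xi)&=-J(\xi,1)\log(1-\xi/u)+\text{holomorphic}&&\text{for }|\xi|<2\eps,\\
J(\xi,1)&=-\hat b\big(\xi-\Phi(1,1),x,P,P'\big)\log\big(1-M(\xi,1)\big)+\text{holomorphic}&&\text{for }|\xi|<8\eps.
\end{align*}
The function $1-M(\xi,1)$ vanishes simply, and only, at $\xi=\Phi(1,1)=7\eps-\sigma$.

Fix $(P,P')$. By hypothesis, $I$ continues off an algebraic hypersurface $V$ in the variables $(\xi,x)$. Applying Lemma~\ref{lem:log} twice, we see that $J(\xi,1)$ continues off $V$, and then that $V$ contains the graph $\xi=7\eps-\sigma(x,P,P')$. So $\sigma(\cdot,P,P')$ is algebraic.

If parameters are allowed, the same argument applies in the variables $(\xi,x,P,P')$. It shows that $\sigma$ is algebraic, and that $\hat b(\xi-7\eps+\sigma,x,P,P')$ continues off an algebraic hypersurface. Translating $\xi$ by $7\eps$ and using Lemma~\ref{lem:ops}(a), we get $\hat b\in\cA$.
\end{proof}

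Setting $c=c'=0$, we obtain Theorem~\ref{thm:main}(iii).

\parage
Without parameters, we know so far only that $S$ is algebraic in $x$. The quadratic term in $\mu$ will give the remaining variables.

\begin{lemma}\label{lem:sep}
Let $F(z,w)$ be holomorphic on a product of polydiscs $D\times D'$, and algebraic in $z$ for each fixed $w$.
\begin{enumerate}[(a)]
\item Each $\pa_{w_i}F$ is algebraic in $z$ for each fixed $w$.
\item If $F$ is also algebraic in $w$ for each fixed $z$, then $F$ is algebraic.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is the separate algebraicity theorem of Bochner and Martin \cite[Ch.~IX]{BM}.

For (a), let $Z_N(F)$ be the set of $w$ for which the functions $z^\alpha F(z,w)^j$, with $|\alpha|,j\le N$, are linearly dependent. It is defined by the vanishing of the maximal minors of their matrix of Taylor coefficients. So it is an analytic set, and it equals $D'$ exactly when these functions are dependent over the fraction field $K$ of $\mathcal O(D')$. By Baire's theorem, $Z_N(F)=D'$ for some $N$. Thus $F$ is algebraic over $K(z)$. Differentiating its minimal equation shows that $\pa_{w_i}F$ is algebraic over $K(z)$ too. Hence $Z_{N'}(\pa_{w_i}F)=D'$ for some $N'$.
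\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Set $c'=0$ and fix a small $p'$, which we omit from the notation. The exponential $e^{\phi/t}$ satisfies the heat equation $\pa_c=\frac t2\,\pa_p\cdot\pa_p$, hence so does $b\,e^{\sigma/t}$. Therefore
\[
\pa_c\sigma=\tfrac12\,\pa_p\sigma\cdot\pa_p\sigma,\qquad\sigma|_{c=0}=S.
\]
Put $y=\pa_p\sigma$. The method of characteristics gives
\begin{equation}\label{eq:char}
y=(\pa_pS)(x,p+cy),\qquad\sigma=S(x,p+cy)-\tfrac c2\,y\cdot y.
\end{equation}
For $p'=0$ we have $\pa_pS=x$. So the equation $y=\pa_pS(x,p)$ can be solved as $x=X(y,p)$, on a polydisc independent of the small $p'$. Put
\[
Z(y,p)=\big(X(y,p),\,S(X(y,p),p)\big).
\]

For fixed small $(p,c)$, both $\sigma$ and $y$ are algebraic in $x$, by Proposition~\ref{prop:sheet} and Lemma~\ref{lem:sep}(a). By \eqref{eq:char}, the inverse of $x\mapsto y$ is $y\mapsto X(y,p+cy)$, and the map $y\mapsto Z(y,p+cy)$ is algebraic. We use this for $c=0$ and for one small value $c_0\neq0$. It says that $Z$ is algebraic on the affine subspaces $p=\text{const}$ and $p-c_0y=\text{const}$. Now $(p,\,p-c_0y)$ are linear coordinates on the space of $(y,p)$, so $Z$ is algebraic by Lemma~\ref{lem:sep}(b).

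Hence $S$ is algebraic in $(x,p)$ for each fixed $p'$. By symmetry it is algebraic in $(x,p')$ for each fixed $p$. One more application of Lemma~\ref{lem:sep}(b) shows that $S$ is algebraic.
\end{proof}

\section{Nilpotent and linear Poisson structures}\label{sec:lin}

Write $\pi^{ij}=\pi^{ij}(0)+\sum_kc^{ij}_kx_k+O(x^2)$. If $\pi(0)=0$, or if $\pi$ has degree at most one, the $c^{ij}_k$ are the structure constants of a Lie algebra $\g$. Let $C_i=(c^{ij}_k)_{j,k}$ be the transpose of $\ad x_i$, and put $C_p=\sum p_iC_i$.

\parage
\begin{proof}[Proof of Theorem~\ref{thm:K}]
Assume \eqref{eq:nil}. Give $t$ the weight $1$, and $\eta_i,\eta'_i$ the weight $-\delta_i$. Then $p_i=t\eta_i$ and $p'_i=t\eta_i'$ have weight $1-\delta_i>0$. Each vertex of a graph, together with its two arrows and its factor $t$, contributes weight at most $0$. So every monomial of $a\,e^{\Psi/t}$ has weight at most $0$, and the same holds for its logarithm.

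Thus $\Psi+t\log a$ is a series in the variables $t,x,p,p'$, all of positive weight, whose monomials have weight at most $1$. It follows that $\Psi$ is a polynomial and that $a$ is constant, so $a=1$. Theorem~\ref{thm:main}(i) applies.

Now let $\pi$ have degree at most one. Suppose that $\g$ is nilpotent of step $n$. Choose a basis adapted to the lower central series, with $x_i$ of depth $k_i\in\{1,\dots,n\}$. The weights $\delta_i=1-k_i/(2n)$ satisfy \eqref{eq:nil}, for the constant terms as well as the linear ones.

Conversely, suppose that $\star_K$ preserves algebro-resurgence. Then $r$ is algebraic by Theorem~\ref{thm:main}(ii). Equation \eqref{eq:kar} is affine, with linear part $C_p$, so
\[
\pa_xr=\frac{C_p}{1-e^{-C_p}}.
\]
If some $C_p$ had an eigenvalue $\lambda\neq0$, restricting to the line $\C p$ would show that $z\mapsto z\lambda/(1-e^{-z\lambda})$ is algebraic, which is false. So every $C_p$ is nilpotent, and $\g$ is nilpotent by Engel's theorem.
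\end{proof}

For nilpotent $\g$ and linear $\pi$, the phase is the Campbell--Hausdorff polynomial and $\star_K$ is Gutt's product \cite{Gu}, as was shown by Kathotia \cite{Kat}.

\parage
The following obstructions hold for all natural quantizations. We use the theorem of Chevalley and Got\^o \cite{Ch,Go}: a complex Lie algebra $\g$ is isomorphic to the Lie algebra of a linear algebraic group if and only if $\ad\g$ is the Lie algebra of an algebraic subgroup of $GL(\g)$. We then call $\g$ algebraic.

\begin{proposition}\label{prop:obs}
Suppose that some natural quantization of $\pi$ preserves algebro-resurgence.
\begin{enumerate}[(a)]
\item If $\pi(0)=0$, then $\g$ is algebraic.
\item If $\pi$ is polynomial and generically nondegenerate, then its symplectic form $\omega$ is the differential of a rational $1$-form.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}(ii), $s$ and $r$ are algebraic.

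(a) The set $\Gamma=s^{-1}(0)$ is a smooth germ of dimension $d$, parametrized algebraically by $p$. The vector fields $H_i=\{s_i,\cdot\}_0$ are pointwise independent. By Lemma~\ref{lem:sr}, they are tangent to $\Gamma$, so they form a frame of it, and they annihilate $r$. Hence $r=0$ on $\Gamma$, and we can write $r=As$ with a holomorphic matrix $A$. On $\Gamma$ we have $A=\pa_xr\,(\pa_xs)^{-1}$, which is algebraic and equals the identity at the origin.

The terms of first order in $s$ of the identity $H_i(As)=0$ give
\[
A^{-1}H_iA=-C_i\qquad\text{on }\Gamma.
\]
Let $H\subset GL_d(\C)$ be the connected Lie subgroup whose Lie algebra is spanned by the $C_i$. Then $A$ is a submersion from $\Gamma$ to a neighbourhood of the identity in $H$. As $A$ is algebraic, the Zariski closure of its image has dimension equal to its rank, which is $\dim H$. This closure contains $H$ by the identity principle. So $H$ and its Zariski closure have the same Lie algebra, and by transposition $\ad\g$ is the Lie algebra of an algebraic group.

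(b) Take $x^0$ near $0$ with $\pi(x^0)$ invertible. By Lemma~\ref{lem:sr}, $(s,r)$ are local coordinates near $(x^0,0)$, and $s^*\omega-r^*\omega=\pm d(p\cdot dx)$. On the fibre $r=x^0$, both $x$ and $p$ are algebraic functions of $s$. So $\omega$ has a primitive with algebraic coefficients. The average of its conjugates is a rational primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lie}]
Necessity is Proposition~\ref{prop:obs}(a). Conversely, let $G$ be a linear algebraic group with Lie algebra $\g$. Choose a regular map $\kappa\colon G\to\g$ that vanishes at the identity and has differential $\mathrm{id}$ there. Its local inverse is algebraic, hence so is the local group law
\[
m(p,p')=\kappa\big(\kappa^{-1}(p)\,\kappa^{-1}(p')\big).
\]
Define $\star$ by \eqref{eq:Sa} with $S=\langle x,m(p,p')\rangle$ and $a=1$. Every monomial of $m-p-p'$ has bidegree $(i,j)$ with $i,j\ge1$. It contributes $i$ and $j$ derivatives at order $t^{i+j-1}$, so the product is bidifferential and natural, with unit $1$. It is associative because $m$ is. Its bracket is $\langle x,[df,dg]\rangle$, because the antisymmetrization of the bilinear part of $m$ is the Lie bracket. Theorem~\ref{thm:main}(i) applies.
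\end{proof}

\begin{example}
For $\mathfrak{gl}_n$ one can take $S=\langle x,p+p'+pp'\rangle$ and $a=1$. In contrast, no natural quantization of the structure $\{x_0,x_1\}=x_1$, $\{x_0,x_2\}=\sqrt2\,x_2$, $\{x_1,x_2\}=0$ preserves algebro-resurgence, since this Lie algebra is not algebraic.

The same is true of $\{x_1,x_2\}=x_1x_2$ in the plane. Indeed, $dx_1\wedge dx_2/(x_1x_2)$ has a nonzero integral over every torus $|x_1|=\eps_1$, $|x_2|=\eps_2$, and such a torus can be chosen to avoid the poles of any given rational $1$-form.
\end{example}

\section{A natural boundary in the Borel plane}\label{sec:bdry}

Some polynomial flows have natural boundaries in complex time. Lemma~\ref{lem:kar}, however, prescribes the mean of a trajectory and not its initial point. We shall choose coordinates in which the mean determines the initial point explicitly.

\parage
Let $\mathrm{Fl}^u$ be the flow of Ramanujan's vector field \cite{Ra} on $\C^3$,
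\[
R(w)=\Big(\frac{w_1^2-w_2}{12},\ \frac{w_1w_2-w_3}{3},\ \frac{w_1w_3-w_2^2}{2}\Big).
\]
Put
\[
\varphi_w(u)=R_2(\mathrm{Fl}^{-u}w),\qquad\cI\varphi(u)=\int_0^1\varphi\big(u(1-\tau^2)\big)\,d\tau.
\]

\begin{lemma}\label{lem:ram}
There is a nonempty open set of $w\in\C^3$ for which $\cI\varphi_w$ is holomorphic in a bounded disc $D_w\ni0$ and cannot be continued across any point of $\pa D_w$.
\end{lemma}

\begin{proof}
Regard the Eisenstein series $E_2,E_4,E_6$ as functions of $\log q$ in the left half-plane. They form an integral curve of $R$, and $E_4$ has the imaginary axis as a natural boundary. Let $h$ be a M\"obius transformation with $\operatorname{Re}h(0)<0$. Using $2(h''/h')'=(h''/h')^2$, one checks that
\[
w^h=\big(h'E_2(h)+6h''/h',\ h'^2E_4(h),\ h'^3E_6(h)\big)
\]
is also an integral curve. The Jacobian of $(h(0),h'(0),h''(0))\mapsto w^h(0)$ is a nonzero multiple of $(E_4^3-E_6^2)(h(0))$, so it does not vanish. Hence the points $w=w^h(0)$, for $h$ near $u\mapsto(u+1)/(u-1)$, fill an open set. For these points $D_w=\{u\mid\operatorname{Re}h(-u)<0\}$ is a disc close to the unit disc. The function $\varphi_w(u)=(w_2^h)'(-u)$ is holomorphic in $D_w$ and has $\pa D_w$ as a natural boundary.

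Since $D_w$ is convex, $\cI\varphi_w$ is holomorphic there too. The operator $\cI$ multiplies $u^n$ by $4^nn!^2/(2n+1)!$, so Wallis's integral gives the inversion formula
\[
\varphi(u)=(2u\pa_u+1)\,\frac2\pi\int_0^{\pi/2}\cI\varphi(u\sin^2\tau)\,d\tau.
\]
If $\cI\varphi_w$ extended across $u_0\in\pa D_w$, it would be holomorphic near the segment $[0,u_0]$. The formula would then extend $\varphi_w$ across $u_0$, which is impossible.
\end{proof}

\parage
On $\C^9$ we take linear coordinates $x=(y_1,y_2,z,V,W)$, with $V,W\in\C^3$. Kontsevich's product is computed in these coordinates. The formulas
\[
w=W-zV,\qquad v=V-2zR(w)
\]
define a polynomial automorphism $(z,V,W)\mapsto(z,v,w)$, whose inverse is $V=v+2zR(w)$, $W=w+zV$. In the coordinates $(z,v,w)$, consider the commuting vector fields
\[
X_1=\pa_z+2z\,R(w)\cdot\pa_w,\qquad X_2=R(w)\cdot\pa_w.
\]
Then $\pi=\pa_{y_1}\wedge X_1+\pa_{y_2}\wedge X_2$, normalized by $\{y_i,\cdot\}=X_i$, is a Poisson structure with polynomial coefficients in $x$. We take
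\[
f=\frac1{1-y_1+2zy_2},\qquad g=V_2 .
\]

\begin{lemma}\label{lem:explicit}
With $\eta=\xi f(x)$, the Borel transform of $f\star_Kg$ is
\[
f(x)\,\Big[V_2+(2z+\eta)R_2(w)-2z\,\cI\varphi_w(\eta^2/4)\Big].
\]
\end{lemma}

\begin{proof}
At each vertex of a contributing graph, exactly one arrow is a derivative in $y$. Neither $\pi$ nor $g$ depends on $y$, so this arrow goes to $f$, and the other arrow does not. Therefore $f\star_Kg=\sum_\alpha r_\alpha(x)(t\pa_y)^\alpha f$, where $\sum r_\alpha(x)p_y^\alpha$ is the $V_2$-component of $r(x,p)$. We have $\pa_y^\alpha f=|\alpha|!\,(1,-2z)^\alpha f^{|\alpha|+1}$. So the Borel transform is $f(x)$ times the $V_2$-component of $r(x,p)$ at $p_y=\eta\,(1,-2z)$.

We compute this by Lemma~\ref{lem:kar}. Mark the coordinates of the point $x$ with a bar; the barred linear coordinates are then the means along $\gamma$. The curve $\gamma$ follows the vector field $\eta(X_1-2\bar zX_2)$. So $\zeta=z-\bar z$ runs from $-\eta/2$ to $\eta/2$, the value of $v$ is constant, and $dw/d\zeta=2\zeta R(w)$. Thus
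\[
w(\zeta)=\mathrm{Fl}^{\,\zeta^2-\eta^2/4}(w^1),\qquad w^1=w(\pm\eta/2),
\]
which is an even function of $\zeta$. Write $\langle\cdot\rangle$ for the mean over $\zeta$. Odd functions have mean zero, so
\begin{align*}
\bar W-\bar z\bar V&=\langle w+\zeta V\rangle=\big\langle w+2\zeta^2R(w)\big\rangle=\Big\langle\frac{d}{d\zeta}(\zeta w)\Big\rangle=w^1,\\
\bar V&=v+2\bar z\,\langle R(w)\rangle.
\end{align*}
The first line says that $w^1$ is the value of the function $w$ at the point $x$. In the second line, $\langle R_2(w)\rangle=\cI\varphi_{w^1}(\eta^2/4)$. At the end of $\gamma$ we have $V=v+(2\bar z+\eta)R(w^1)$. Eliminating $v$ gives the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdry}]
Translate the origin to a point at which $y=0$, $z=1$, and $w$ lies in the open set of Lemma~\ref{lem:ram}. For $x$ near this point, $z\neq0$ and $f(x)\ne0$. By Lemma~\ref{lem:explicit}, the Borel transform of $(f\star_Kg)(x)$ is a polynomial in $\xi$ plus a nonzero multiple of $\cI\varphi_w(\xi^2f(x)^2/4)$. It is holomorphic in the bounded star-shaped domain
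\[
\{\xi\mid\xi^2f(x)^2/4\in D_w\}.
\]
The map $\xi\mapsto\xi^2f(x)^2/4$ is locally invertible at each boundary point of this domain. By Lemma~\ref{lem:ram}, the Borel transform cannot be continued across any of them.
\end{proof}

\begin{thebibliography}{CNP93}

\bibitem[BM48]{BM} S.~Bochner and W.~T.~Martin, \emph{Several Complex Variables}, Princeton University Press, 1948.

\bibitem[Cab20]{Cab} A.~Cabrera, Generating functions for local symplectic groupoids and non-perturbative semiclassical quantization, arXiv:2011.02321.

\bibitem[CD16]{CD} A.~Cabrera and B.~Dherin, Formal symplectic realizations, \emph{Int. Math. Res. Not.} 2016, no.~7.

\bibitem[CDF05]{CDF} A.~S.~Cattaneo, B.~Dherin and G.~Felder, Formal symplectic groupoid, \emph{Comm. Math. Phys.} 253 (2005), 645--674.

\bibitem[Ch47]{Ch} C.~Chevalley, Algebraic Lie algebras, \emph{Ann. of Math.} 48 (1947), 91--100.

\bibitem[CNP93]{CNP} B.~Candelpergher, J.-C.~Nosmas and F.~Pham, \emph{Approche de la r\'esurgence}, Hermann, 1993.

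\bibitem[Eca]{Eca} J.~\'Ecalle, \emph{Les fonctions r\'esurgentes}, vols.~I--III, Publ. Math. d'Orsay, 1981 and 1985.

\bibitem[GGS14]{GGS} M.~Garay, A.~de Goursac and D.~van Straten, Resurgent deformation quantisation, \emph{Ann. Physics} 342 (2014), 83--102.

\bibitem[Go48]{Go} M.~Got\^o, On algebraic Lie algebras, \emph{J. Math. Soc. Japan} 1 (1948), 29--45.

\bibitem[GR03]{GR} S.~Gutt and J.~Rawnsley, Natural star products on symplectic manifolds and quantum moment maps, \emph{Lett. Math. Phys.} 66 (2003), 123--139.

\bibitem[Gu83]{Gu} S.~Gutt, An explicit $*$-product on the cotangent bundle of a Lie group, \emph{Lett. Math. Phys.} 7 (1983), 249--258.

\bibitem[Ka05]{Ka05} A.~Karabegov, Formal symplectic groupoid of a deformation quantization, \emph{Comm. Math. Phys.} 258 (2005), 223--256.

\bibitem[Ka20]{Ka20} A.~Karabegov, Formal oscillatory distributions, arXiv:2006.01692.

\bibitem[Kar87]{Kar} M.~V.~Karasev, Analogues of the objects of Lie group theory for nonlinear Poisson brackets, \emph{Math. USSR-Izv.} 28 (1987), 497--527.

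\bibitem[Kat00]{Kat} V.~Kathotia, Kontsevich's universal formula for deformation quantization and the Campbell--Baker--Hausdorff formula, \emph{Internat. J. Math.} 11 (2000), 523--551.

\bibitem[Kh01]{Kh} A.~G.~Khovanskii, On the continuability of multivalued analytic functions to an analytic subset, \emph{Funct. Anal. Appl.} 35 (2001), 52--60.

\bibitem[Ko03]{K} M.~Kontsevich, Deformation quantization of Poisson manifolds, \emph{Lett. Math. Phys.} 66 (2003), 157--216.

\bibitem[LSS23]{LSS} Y.~Li, D.~Sauzin and S.~Sun, On the Moyal star product of resurgent series, \emph{Ann. Inst. Fourier} 73 (2023), 1987--2027; arXiv:2012.15224.

\bibitem[Ra16]{Ra} S.~Ramanujan, On certain arithmetical functions, \emph{Trans. Cambridge Philos. Soc.} 22 (1916), 159--184.

\end{thebibliography}

\end{document}
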